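# Rational maps are one-sided Bernoulli: a short direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heicklen and Hoffman proved that a rational map of degree $d\ge2$, with its measure of maximal entropy, is isomorphic to the one-sided uniform Bernoulli $d$-shift. Their proof relies on the Hoffman–Rudolph isomorphism theorem. We give a short proof that uses no isomorphism theorem. It consists of a length–area estimate, a relabelling of preimages, and Baire's theorem.

## 1. Introduction

Let $f$ be a rational map of degree $d\ge 2$ on the Riemann sphere $S$. We view $S$ as the unit sphere, with geodesic distance $\rho$ and area measure $A$. By Freire–Lopes–Mañé [FLM] and Lyubich [L], there is a probability measure $\mu$, the measure of maximal entropy, such that
$$d^{-n}\sum_{f^n(y)=a}\delta_y\longrightarrow\mu\quad\text{weakly}\tag{1}$$
for all $a\in S$ with at most two exceptions. Here preimages are counted with multiplicity.

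Let $D=\{0,\dots,d-1\}$, let $\nu$ be the uniform product measure on $D^{\mathbb N}$, and let $\sigma$ be the shift.

**Theorem** (Heicklen–Hoffman [HH]). *For every rational map $f$ of degree $d\geq 2$, the system $(S,\mu,f)$ is measurably isomorphic to $(D^{\mathbb N},\nu,\sigma)$.*

### Previous work

The theorem was conjectured in [FLM] and [L]. Mañé [M] proved it for some iterate of $f$. Barnes and Koss [BK] treated families of Lattès maps. Geometric coding trees [PUZ, Du] exhibit $f$ as a factor of the shift, but the coding need not be injective. For higher dimensions see Briend [Br].

The simplest proof of the full theorem that I know of is that of [HH]. It has two parts.

1. Preimage trees are matched using adapted topological discs. This requires a bound on multiplicities from [FLM], an inductive count of good inverse branches, Koebe's distortion theorem and a compactness argument.
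2. The matching shows that $f$ is "tree very weak Bernoulli", and the main theorem of Hoffman and Rudolph [HR] then supplies the isomorphism. That theorem is proved through one-sided joinings, tree finitely determined processes, a strong Rokhlin lemma and a copying lemma. See also Jong [J].

### What is new

The contribution is the proof, which replaces both parts.

* Lemma 2 replaces the first part. We lift geodesic segments ending at one generic point and bound the lengths of all lifts by a single integral. No branch is discarded, and no distortion or multiplicity estimate is needed.
* Lemma 3 replaces the appeal to [HR]. We copy labels from one fixed tree, and restart whenever the *new* labels show a block of zeros. The restarts can then be read from the new labels, so decoding is immediate.

We use no lemma from [HH] or [HR], and no entropy theory, ergodicity or exactness of $f$. We need only the following two standard properties of $\mu$. Both are derived from (1) in the appendix.

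**(F1) The measure is balanced.** For Borel $\varphi\ge0$ and $n\ge1$,
$$\int\varphi\,d\mu=\int d^{-n}\sum_{f^n(y)=x}\varphi(y)\,d\mu(x).$$
In particular, $\mu$ is $f$-invariant.

**(F2) The measure has finite energy:**
$$\iint\log\frac{\pi}{\rho(x,x')}\,d\mu(x)\,d\mu(x')<\infty .$$
In particular, $\mu$ has no atoms.

Several ideas are borrowed. Matching trees by pulling back arcs comes from [FLM, HH]. Combining length–area with finite energy is the classical method of Beurling [Be]. Copying labels along trees comes from [HR], and marker blocks are familiar from Keane–Smorodinsky [KS]. The Baire approach to isomorphism theorems goes back to Burton and Rothstein (see [BKS]). It is applied to spaces of joinings in [HR, J].

## 2. Labellings

Let $X$ be the complement in $S$ of the grand orbits of the critical points. Then $S\setminus X$ is countable, $\mu(X)=1$ and $f^{-1}(X)=X$. A *fibre* is a set $f^{-1}(x)$ with $x\in X$. The fibres partition $X$, and each has exactly $d$ points.

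A *labelling* is a Borel map $P:X\to D$ that is bijective on every fibre. One labelling $P^*$ is obtained by listing each fibre in the lexicographic order of $\mathbb R^3$. For $1\le n\le\infty$, the *$n$-name* of $y$ is
$$P_n(y)=\big(P(f^jy)\big)_{0\le j<n}.$$

**Lemma 1.** *For every labelling $P$, the map $P_\infty$ sends $\mu$ to $\nu$ and satisfies $P_\infty\circ f=\sigma\circ P_\infty$.*

*Proof.* For $x\in X$, each word of length $n$ is the $n$-name of exactly one point of $f^{-n}(x)$. By (F1), each word therefore has probability $d^{-n}$. The second assertion is clear. ∎

It remains to find a labelling whose names determine almost every point.

Identify labellings that agree almost everywhere, and give them the metric $\mu(P\ne Q)$. This metric space is complete. Indeed, a Cauchy sequence has a subsequence that is eventually constant at every point outside a Borel null set. By (F1), the union of the fibres meeting that set is also null. Using $P^*$ on those fibres and the pointwise limit elsewhere gives a limit labelling.

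## 3. Matching all preimage trees with one tree

**Lemma 2.** *There are a point $z\in X$ and Borel maps $\phi_n:X\to f^{-n}(z)$, $n\ge0$, such that:*

*(a) for every $x\in X$, the map $\phi_{n+1}$ sends $f^{-1}(x)$ bijectively onto $f^{-1}(\phi_n x)$; in particular, $f\circ\phi_{n+1}=\phi_n\circ f$;*

*(b) $\phi_n(y)\to y$ for $\mu$-almost every $y$.*

*Proof.* Write $[x,z]$ for the shortest geodesic between non-antipodal points. We will define $\phi_n(y)$ by lifting $[f^ny,z]$ to a path starting at $y$.

**Average length of lifts.** For $u\in X$ put
$$h_n(u)=d^{-n}\sum_{f^n(v)=u}|(f^n)'(v)|^{-1},\qquad h=\sum_{n\ge1}h_n,$$
with derivatives measured in the spherical metric. If $\gamma$ is a geodesic segment in $X$, then $\int_\gamma h_n\,ds$ is the average length of its $d^n$ lifts under $f^n$. The Jacobian of $f^n$ is $|(f^n)'|^2$, so Cauchy–Schwarz and a change of variables give
$$\int h_n^2\,dA\le d^{-n}\int\sum_{f^n(v)=u}|(f^n)'(v)|^{-2}\,dA(u)=4\pi d^{-n}.$$
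Hence $h\in L^2(A)$.

**Choice of $z$.** Fix $x$, and use polar coordinates $(s,\theta)$ centred at $x$, so that $dA=\sin s\,ds\,d\theta$. Since $\int_s^\pi\sin r\,dr=1+\cos s\le (2/s)\sin s$,
$$\int\Big(\int_{[x,z]}h\,ds\Big)dA(z)=\int_0^{2\pi}\!\!\int_0^\pi h(s,\theta)(1+\cos s)\,ds\,d\theta\le2\int\frac{h(u)}{\rho(x,u)}\,dA(u).\tag{2}$$

Next, for two points $x,x'$ at distance $\delta>0$,
$$\int\frac{dA(u)}{\rho(x,u)\,\rho(x',u)}\le4\pi\int_0^\pi\frac{ds}{\max(s,\delta/2)}=4\pi\Big(1+\log\frac{2\pi}\delta\Big).$$
To see the inequality, split $S$ according to which of $x,x'$ is nearer to $u$. If the nearer is at distance $s$, the other is at distance at least $\max(s,\delta/2)$.

Integrating this bound against $\mu\times\mu$ and using (F2), we see that $R(u)=\int\rho(x,u)^{-1}d\mu(x)$ belongs to $L^2(A)$. So the integral of (2) against $d\mu(x)$ is at most $2\|h\|_2\|R\|_2<\infty$. Thus, for $A$-almost every $z$,
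$$\int\Big(\int_{[x,z]}h\,ds\Big)d\mu(x)<\infty.\tag{3}$$

Call $x\in X$ *good* for $z$ if $x,z$ are not antipodal and $[x,z]\subset X$. Since $S\setminus X$ is countable, a given $x\in X$ is good for all $z$ outside countably many great circles. By Fubini, we can fix $z\in X$ such that (3) holds and $\mu$-almost every $x$ is good.

**Definition of $\phi_n$.** Put $\phi_0\equiv z$. Let $n\ge1$ and $y\in X$.

* If $f^ny$ is good, let $\phi_n(y)$ be the endpoint of the lift of $[f^ny,z]$ under $f^n$ that starts at $y$.
* Otherwise, let $\phi_n(y)$ be the point of $f^{-n}(z)$ with the same $n$-name as $y$ under $P^*$.

The first rule is locally constant on its Borel domain, so $\phi_n$ is Borel. If $f^nx$ is good, (a) holds because the $d$ lifts under $f$ of a path in $X$ pair off the fibres over its two endpoints. Otherwise (a) is immediate from the second rule.

Finally, $\rho(y,\phi_ny)$ is at most the length of the lift used to define $\phi_n y$. By (F1) and (3),
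$$\int\sum_{n\ge1}\rho(y,\phi_ny)\,d\mu(y)\le\sum_{n\ge1}\int\Big(\int_{[x,z]}h_n\,ds\Big)d\mu(x)<\infty.$$
This proves (b). ∎

## 4. Relabelling

Call a labelling $Q$ *$\varepsilon$-decodable* if there are $L<\infty$ and $F:D^L\to S$ such that
$$\mu\{y:\rho\big(y,F(Q_L(y))\big)\ge\varepsilon\}<\varepsilon.$$

**Lemma 3.** *For every labelling $P$ and every $\varepsilon>0$, there is an $\varepsilon$-decodable labelling $Q$ with $\mu(P\ne Q)<\varepsilon$.*

*Proof.* **Step 1: label the tree of $z$ so as to imitate $P$.** Choose compact sets $K_a\subset\{P=a\}$, $a\in D$, whose union has measure greater than $1-\varepsilon/3$. These sets are disjoint, and $f$ is injective on each of them.

They have disjoint open neighbourhoods $U_a$ on each of which $f$ is still injective. Otherwise, pairs of distinct points with equal images would converge to a pair of points of some $K_a$ with equal images. These two limits would coincide and be a critical point, contrary to $K_a\subset X$.

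The countable set $T=\bigcup_{n\ge1}f^{-n}(z)$ is a union of fibres, and each fibre meets each $U_a$ at most once. So there is a map $\ell:T\to D$ that is bijective on each fibre and equals $a$ on $T\cap U_a$. For a word $w=w_0\dots w_{n-1}$, let $z(w)$ be the unique point of $f^{-n}(z)$ such that
$$\ell\big(f^j(z(w))\big)=w_j\qquad(0\le j<n).$$

By Lemma 2(b), almost every $y\in K_a$ has $\phi_ny\in U_a$ for all large $n$. We can therefore fix $N\geq1$ such that
$$G=\{y:\ \ell(\phi_ny)=P(y)\text{ and }\rho(y,\phi_ny)<\varepsilon\text{ for all }n\ge N\}$$
has measure greater than $1-\varepsilon/3$.

**Step 2: choose markers.** For a finite or infinite word $w=w_0w_1\dots$, let $\tau_m(w)$ be the least $j\ge1$ such that the letters $w_j,\dots,w_{j+m-1}$ exist and are all $0$. Put $\tau_m(w)=\infty$ if there is no such $j$. Note that $\tau_m(w)$ *does not depend on $w_0$*. On $D^{\mathbb N}$, the function $\tau_m$ is finite $\nu$-almost everywhere, and $\nu(\tau_m<n)\le nd^{-m}$.

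Choose $m$ with $Nd^{-m}<\varepsilon/3$. Then choose $L$ so large that
$$W=\{w\in D^L:N\le\tau_m(w)<\infty\}$$
contains more than $(1-\varepsilon/3)d^L$ words. Finally choose $M$ with $Ld^{-M}<\varepsilon/3$, and put
$$t(y)=\tau_M(P_\infty(y)).$$

By Lemma 1, $\mu(L\le t<\infty)>1-\varepsilon/3$. The function $t$ is constant on fibres, and $t(fy)=t(y)-1$ whenever $1<t(y)<\infty$. Its only purpose is to start the following recursion.

**Step 3: define $Q$.** On $\{t=\infty\}$ put $Q=P$. On $\{t=n\}$ define $Q$ by induction on $n\ge1$:
$$k(y)=\min\{n,\ \tau_m(Q_n(y))\},\qquad Q(y)=\ell\big(\phi_{k(y)}(y)\big).\tag{4}$$
This is not circular. The value $\tau_m(Q_n(y))$ involves only the letters $Q(f^jy)$ with $1\le j<n$. These are already defined, because $t(f^jy)=n-j$.

The functions $k$ and $Q$ are Borel, and $k$ is constant on each fibre in $\{t<\infty\}$. By Lemma 2(a), each $\ell\circ\phi_i$ with $i\geq1$ is bijective on every fibre. Hence **$Q$ is a labelling**, and Lemma 1 applies to it.

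If $k(y)>1$, then passing from $y$ to $fy$ lowers both entries of the minimum in (4) by one (with $\infty-1=\infty$). So $k(fy)=k(y)-1$. Writing $k=k(y)$ and using Lemma 2(a), we get
$$Q(f^jy)=\ell\big(\phi_{k-j}(f^jy)\big)=\ell\big(f^j(\phi_ky)\big)\qquad(0\le j<k).$$
In other words,
$$\phi_k(y)=z\big(Q_k(y)\big).\tag{5}$$

**Step 4: decode.** For $w\in W$ put $F(w)=z(w_0\dots w_{\tau_m(w)-1})$, and define $F$ arbitrarily on the rest of $D^L$. By Lemma 1 applied to $Q$, the set
$$H=G\cap\{L\le t<\infty\}\cap\{Q_L\in W\}$$
has measure greater than $1-\varepsilon$.

Let $y\in H$. The word $Q_L(y)$ lies in $W$ and is a prefix of $Q_{t(y)}(y)$. Therefore
$$k(y)=\tau_m(Q_L(y))\ge N,$$
and (5) gives $F(Q_L(y))=\phi_{k(y)}(y)$. Since $y\in G$ and $k(y)\ge N$, we conclude that
$$\rho\big(y,F(Q_L(y))\big)<\varepsilon\qquad\text{and}\qquad Q(y)=\ell\big(\phi_{k(y)}(y)\big)=P(y).$$
Both assertions follow. ∎

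## 5. Proof of the theorem

Let $\mathcal U_\varepsilon$ be the set of $\varepsilon$-decodable labellings. It is open, because invariance of $\mu$ gives $\mu(Q_L\ne Q'_L)\le L\,\mu(Q\ne Q')$. It is dense by Lemma 3, because $\mathcal U_\delta\subset\mathcal U_\varepsilon$ for $\delta<\varepsilon$. By Baire's theorem, there is a labelling $Q\in\bigcap_{i\geq1}\mathcal U_{2^{-i}}$.

Let $F_i:D^{L_i}\to S$ be the corresponding decoding maps. Define a Borel map $\psi:D^{\mathbb N}\to S$ by
$$\psi(\omega)=\lim_{i\to\infty}F_i(\omega_0\dots\omega_{L_i-1})$$
where the limit exists, and by $\psi(\omega)=z$ elsewhere. By Borel–Cantelli, $\psi(Q_\infty(y))=y$ for $\mu$-almost every $y$. Since $Q_\infty$ sends $\mu$ to $\nu$, it follows that $Q_\infty(\psi(\omega))=\omega$ for $\nu$-almost every $\omega$.

Thus $Q_\infty$ is measure preserving, has a measurable inverse modulo null sets, and satisfies $Q_\infty\circ f=\sigma\circ Q_\infty$. It is the required isomorphism. ∎

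The proof shows slightly more: a dense $G_\delta$ set of labellings give isomorphisms.

## Appendix: the two standard facts

**(F1).** The operator $\Lambda\varphi(x)=d^{-1}\sum_{f(y)=x}\varphi(y)$, with multiplicities, preserves continuous functions. For continuous $\varphi$ and non-exceptional $a$, (1) gives
$$\int\Lambda\varphi\,d\mu=\lim_n\Lambda^{n+1}\varphi(a)=\int\varphi\,d\mu.$$
This is an equality of two Borel measures, so it extends to Borel $\varphi\ge0$. Iterating gives (F1). Invariance follows from $\Lambda(\varphi\circ f)=\varphi$.

**(F2).** This is the usual Green function argument; see [DS]. Let $\lambda=A/4\pi$ and $dd^c=\frac i\pi\partial\bar\partial$. The smooth form $d^{-1}f^*\lambda-\lambda$ has integral zero, so it equals $dd^cv$ for a smooth function $v$. Hence
$$d^{-n}(f^n)^*\lambda=\lambda+dd^c\sum_{j<n}d^{-j}\,v\circ f^j.$$
The left side is the $\lambda$-average over $a$ of the measures in (1), so it tends to $\mu$. The sum converges uniformly to a continuous function $g$. Therefore $dd^cg=\mu-\lambda$.

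The logarithmic potential
$$V(x)=\int\log\sin\frac{\rho(x,x')}2\,d\mu(x')$$
also satisfies $dd^cV=\mu-\lambda$. So $V=g+c$ holds $A$-almost everywhere, for some constant $c$. Since $V$ is upper semicontinuous, $V\ge g+c$ everywhere. Thus $V$ is bounded below, and (F2) follows from $\sin(\rho/2)\le\rho/2$.
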